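# Sparse recovery with random circulant and Toeplitz matrices: a short counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauhut proved that $\ell_1$-minimization recovers an $s$-sparse vector with random signs from any prescribed $n\ge Cs\log^3(N/\varepsilon)$ rows of a random circulant or Toeplitz sign matrix, with probability at least $1-\varepsilon$. We give a short proof from first principles, consisting of a three-case count, Markov's inequality and a telescoping identity. The proof needs no random signs and only two logarithms. It applies to every sign matrix in which each independent variable occurs at most once in each row and column. An optional refinement of the count gives one logarithm.

## 1. Introduction

Throughout, $1\le n<N$, $0<\varepsilon<1$ and $[N]=\{1,\dots,N\}$. A vector is *$s$-sparse* if it has at most $s$ nonzero entries. A matrix $A$ *recovers* $x\in\mathbb R^N$ if $x$ is the unique minimizer of $\|y\|_1$ subject to $Ay=Ax$.

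Fix any $\Omega\subset[N]$ with $|\Omega|=n$, and let $(b_a)$ be independent uniform $\pm1$ variables. The partial random circulant and Toeplitz matrices are, respectively,
$$A_{rj}=b_{(j-r)\bmod N}\qquad\text{and}\qquad A_{rj}=b_{j-r}\qquad(r\in\Omega,\ j\in[N]).$$

**Theorem A (Rauhut [1]).** *There is an absolute constant $C$ with the following property. Let $A$ be either of these matrices. Let $x$ be $s$-sparse, and let the signs of its nonzero entries be independent, uniform and independent of $A$. If $n\ge Cs\log^3(N/\varepsilon)$, then $A$ recovers $x$ with probability at least $1-\varepsilon$.*

### Previous work

The proof in [1] uses decoupling and the noncommutative Khintchine inequality to derive a Khintchine inequality for second-order matrix chaos. Schatten-norm computations then bound the eigenvalues of the Gram matrix on the support of $x$. This bound is combined with a separate coherence estimate, Hoeffding's inequality for the signs of $x$, and the Fuchs–Tropp recovery criterion.

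Rauhut [2] lowered the exponent of the logarithm to $2$ with the same kind of tools, still assuming random signs. The sharpest result I know for a fixed signal is due to James and Rauhut [3]: on the order of $s\log(N/\varepsilon)$ arbitrary samples of a Rademacher or Steinhaus convolution suffice. I did not have access to the text of [3], so the comparison of proofs below does not cover it.

Krahmer, Mendelson and Rauhut [4] used generic chaining to prove the restricted isometry property when
$$n\ge Cs\max\{\log^2 s\,\log^2N,\ \log(1/\varepsilon)\}.$$
This gives recovery of all sparse vectors at once, but needs four logarithms when $s$ is a power of $N$. The improvements in [5, 6] require $\Omega$ to be random.

A combinatorial approach to recovery was introduced by Candès, Romberg and Tao [7] for Fourier sampling. It was developed by Rauhut [8], and by Pfander and Rauhut [9] for Gabor matrices. These proofs expand a dual certificate in a Neumann series. They need a trace-moment estimate for invertibility and a second moment estimate for the terms of the series. Their counts are organized by set partitions or permutations, and involve Stirling numbers.

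### What is new

Call $A$ a *Latin sign matrix* if $A_{rj}=b_{\lambda(r,j)}$ for $r\in\Omega$ and $j\in[N]$, where $\lambda$ is a deterministic array of *labels* with no repetition in any row or column. Equivalently:

> $(\ast)$ Any two of the row $r$, the column $j$ and the label $\lambda(r,j)$ determine the third.

Both matrices in Theorem A are of this kind. So are partial Hankel matrices and subsampled convolutions on any finite group. Put
$$L=\lceil\log_2(N^2/\varepsilon)\rceil .$$

**Theorem 1.** *Let $A$ be an $n\times N$ Latin sign matrix, and let $x\in\mathbb R^N$ be any fixed $s$-sparse vector. If $n\ge10^4sL^2$, then $A$ recovers $x$ with probability at least $1-\varepsilon$.*

Theorem A follows by conditioning on $x$. Indeed, $\ell=\log_2(N/\varepsilon)\ge1$, so $L^2\le(2\ell+1)^2\le9\ell^3$.

The main contribution is the proof of Theorem 1 in Section 2, which makes two simplifications.

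1. **The moment estimate is a step-by-step count using only $(\ast)$.** A new label costs a factor $\sqrt{ns}$, a repeated label costs a factor $O(L)$, and at most half the labels are new. No matrix inequality, decoupling, chaining, or enumeration of partitions or permutations is needed.
2. **One scalar estimate suffices.** Applying it to the coordinate vectors as well as to $\operatorname{sgn}x$ replaces the eigenvalue and coherence estimates. No matrix is inverted.

Section 3, which is not needed for Theorem A, weakens the hypothesis to $n\ge576\,sL$. In view of [3], I claim no novelty for that rate for circulant matrices. I have not seen it stated for general Latin sign matrices.

Several ideas are borrowed. Bounding the terms of a Neumann series by moments whose order depends on the term comes from [7, 8, 9]. Marking first occurrences is standard in the moment method for random matrices [10]. Stopping at an approximate dual certificate and absorbing the error is an idea of Gross [11]. No result from these papers is used.

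## 2. Proof of Theorem 1

The case $x=0$ is trivial. Decreasing $s$ if necessary, assume that $\Lambda=\operatorname{supp}x$ has exactly $s\ge1$ elements. Let $P$ be the coordinate projection of $\mathbb R^N$ onto $\Lambda$, and set
$$Q=I-P,\qquad H=I-\tfrac1nA^{\mathsf T}A,\qquad B=HP .$$
Since the entries of $A$ are $\pm1$,
$$H_{uu}=0,\qquad H_{uv}=-\frac1n\sum_{r\in\Omega}A_{ru}A_{rv}\quad(u\ne v).\tag{1}$$

### Step 1. The count

**Lemma.** *Fix $t\in[-1,1]^N$, $j\in[N]$, an integer $k\ge1$ and an even integer $q\ge2$. Put $p=kq$. If $s\le n$ and $2p\le\sqrt{ns}$, then*
$$\mathbb E\,|(B^kt)_j|^q\le\bigl(8p\sqrt{s/n}\bigr)^p .$$

*Proof.* We have
$$(B^kt)_j=\sum_{v_1,\dots,v_k\in\Lambda}H_{jv_1}H_{v_1v_2}\cdots H_{v_{k-1}v_k}\,t_{v_k}.$$
Multiply $q$ copies of this sum and substitute (1). The result is $n^{-p}$ times a linear combination, with deterministic coefficients in $[-1,1]$, of the monomials
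$$\prod_{i=1}^pA_{r_iu_i}A_{r_iv_i},\qquad\text{where}\quad u_i=\begin{cases}j&\text{if $k$ divides $i-1$},\\ v_{i-1}&\text{otherwise}.\end{cases}$$
There is one term for each sequence $(r_i,v_i)_{i=1}^p\in(\Omega\times\Lambda)^p$ with $v_i\ne u_i$ for all $i$.

Write $\alpha_i=\lambda(r_i,u_i)$ and $\beta_i=\lambda(r_i,v_i)$. By $(\ast)$, $\alpha_i\ne\beta_i$. Call the sequence *even* if every label occurs an even number of times in the word $\alpha_1\beta_1\cdots\alpha_p\beta_p$. A monomial has expectation $1$ if its sequence is even, and $0$ otherwise. Hence
$$\mathbb E\,|(B^kt)_j|^q\le n^{-p}\,W,\tag{2}$$
where $W$ is the number of even sequences.

Mark each of the $2p$ positions of the word *new* if its label has not occurred earlier in the word, and *old* otherwise. There are at most $4^p$ markings, and an even sequence has at most $p$ new positions.

Fix a marking with $m\le p$ new positions, and choose the pairs $(r_i,v_i)$ in order. At step $i$ the column $u_i$ is already known. Since $\alpha_i\ne\beta_i$, an old label at this step must be one of the fewer than $2p$ labels seen at earlier steps. There are three cases.

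- **Both positions are new.** There are at most $ns$ choices of $(r_i,v_i)$.
- **Exactly one is old.** Choose $v_i$ and the old label. The column of that label ($u_i$ or $v_i$) is known, so $(\ast)$ determines $r_i$. This gives at most $2ps\le2p\sqrt{ns}$ choices.
- **Both are old.** Choose both labels. By $(\ast)$, $u_i$ and $\alpha_i$ determine $r_i$, and then $r_i$ and $\beta_i$ determine $v_i$. This gives at most $(2p)^2$ choices.

In every case, a new position contributes a factor at most $\sqrt{ns}$ and an old position a factor at most $2p$. Since $m\le p$ and $2p\le\sqrt{ns}$, the number of sequences with this marking is at most
$$(\sqrt{ns})^m(2p)^{2p-m}\le(2p\sqrt{ns})^p .$$
Thus $W\le(8p\sqrt{ns})^p$, and (2) proves the lemma. ∎

### Step 2. A union bound

Let $T=\{\operatorname{sgn}x\}\cup\{e_v:v\in\Lambda\}$, where $\operatorname{sgn}0=0$ and the $e_v$ are coordinate vectors. We claim that, with probability at least $1-\varepsilon$,
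$$\|B^kt\|_\infty\le3^{-k}\qquad\text{for all }t\in T\text{ and }1\le k\le L.\tag{3}$$

Given $k\le L$, take $q=2\lfloor L/k\rfloor$, so that $p=kq$ lies between $L$ and $2L$. The lemma applies because $s\le n$ and $2p\le4L\le\sqrt n$. By Markov's inequality and the hypothesis $n\ge10^4sL^2$,
$$\mathbb P\bigl(|(B^kt)_j|>3^{-k}\bigr)\le3^p\,\mathbb E\,|(B^kt)_j|^q\le\bigl(48L\sqrt{s/n}\bigr)^p\le2^{-L}\le\frac{\varepsilon}{N^2}.\tag{4}$$
Since $(s+1)L\le n<N$, there are at most $N^2$ triples $(t,k,j)$. The claim follows.

### Step 3. Telescoping

Assume (3), and let $z\ne0$ satisfy $Az=0$. We must show that $\|x+z\|_1>\|x\|_1$.

Since $H$ is symmetric and $Hz=z$, we have $B^{\mathsf T}z=PHz=Pz$. Thus, for every vector $w$,
$$\langle w,Pz\rangle=\langle Bw,z\rangle=\langle Bw,Qz\rangle+\langle Bw,Pz\rangle .$$
Applying this to $w=t,Bt,\dots,B^{L-1}t$ gives
$$\langle t,Pz\rangle=\sum_{k=1}^L\langle B^kt,Qz\rangle+\langle B^Lt,Pz\rangle .\tag{5}$$

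Let $\mu=\max_{t\in T}|\langle t,Pz\rangle|$. Because $T$ contains $e_v$ for every $v\in\Lambda$, we have $\|Pz\|_1\le s\mu$. Also $3^L\ge N^2\ge3s$. So (3) and (5) give
$$\mu\le\tfrac12\|Qz\|_1+3^{-L}s\mu\le\tfrac12\|Qz\|_1+\tfrac13\mu,$$
that is, $\mu\le\frac34\|Qz\|_1$.

In particular $Qz\ne0$, since otherwise $\mu=0$ and $z=0$. Therefore
$$\|x+z\|_1\ge\langle\operatorname{sgn}x,\,x+Pz\rangle+\|Qz\|_1\ge\|x\|_1-\mu+\|Qz\|_1>\|x\|_1 .$$
This proves Theorem 1, and with it Theorem A for both circulant and Toeplitz matrices. ∎

## 3. Supplement: one logarithm

Rauhut [1] suggested that both the random signs and two of the three logarithms could be removed. In the proof above, this requires only a better bound on $W$. The use of cycles below follows an idea of Pfander and Rauhut [9]. A direct encoding replaces their linear equations and Stirling numbers, and needs no group structure.

**Theorem 2.** *Theorem 1 holds under the weaker hypothesis $n\ge576\,sL$.*

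*Proof.* Keep the notation of Section 2. We first show that
$$W\le(8psn)^{p/2}\qquad\text{whenever }n\ge2ps.\tag{6}$$

Given an even sequence, form the multigraph on the labels whose $i$-th edge joins $\alpha_i$ to $\beta_i$. It has no loops, and all its degrees are even. Its edges therefore split into cycles of length at least $2$: follow unused edges until a vertex repeats, delete the resulting cycle, and start again.

Fix such a splitting. In each cycle, call the edge with the largest index its *leader*. Traverse the cycle with leader $i$ by starting at $\alpha_i$, going through the other edges to $\beta_i$, and using edge $i$ last. Record:

- the set $K\subset[p]$ of leaders, which has $|K|\le p/2$;
- for each $i\in K$, the row $r_i$ (at most $n$ choices);
- for each $h\notin K$, the column $v_h$, the index of the next edge in its cycle, and whether edge $h$ is entered at $\alpha_h$ or at $\beta_h$ (at most $2ps$ choices).

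This record determines the sequence. First, the next-edge pointers form disjoint paths ending at the leaders, so they give the ordered list of edges in each cycle.

Now recover $v_1,\dots,v_p$ in order. If $i\notin K$, then $v_i$ is recorded. If $i\in K$, we already know $v_1,\dots,v_{i-1}$, hence $u_1,\dots,u_i$, and hence $\alpha_i=\lambda(r_i,u_i)$. Follow the cycle of $i$ from $\alpha_i$. Each of its other edges $h$ has $h<i$, so on entering $h$ we know the entry label and its column ($u_h$ or $v_h$). By $(\ast)$ these determine $r_h$, and therefore the exit label. We eventually reach $\beta_i$, which together with $r_i$ determines $v_i$. Every unrecorded row $r_h$ is found along the way.

Counting records and using $n\ge2ps$, we obtain
$$W\le\sum_{K\subset[p],\ |K|\le p/2}n^{|K|}(2ps)^{p-|K|}\le2^p(2psn)^{p/2},$$
which is (6).

Now suppose $n\ge576\,sL$, and choose $q$ as in Step 2, so that $L\le p\le2L$ and $n\ge2ps$. Inequality (2) did not use the size assumptions of the lemma. Combining it with (6), we may replace (4) by
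$$\mathbb P\bigl(|(B^kt)_j|>3^{-k}\bigr)\le3^p\Bigl(\frac{8ps}{n}\Bigr)^{p/2}\le\Bigl(\frac{144\,Ls}{n}\Bigr)^{p/2}\le2^{-L}.$$
The rest of Steps 2 and 3 used the hypothesis on $n$ only through $(s+1)L\le n$ and $3s\le N^2$. Both still hold. ∎
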